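\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4}

\begin{document}

\title{The peak number and level occupations of one-dimensional Bose gases excited by a pulse drive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the level occupations of $N$ harmonically trapped bosons after a force pulse of arbitrary shape, which deposits $a$ trap quanta per atom. For the Tonks-Girardeau gas, simulations with $N\le4$ found an inverted distribution with $N$ peaks. We prove for every $N$ that there are $N$ peaks if and only if $a>N$, and that below this threshold the peak number is $a+O(1+(aN)^{1/3})$. These occupations belong to the mapped fermions. We also treat the occupations of the bosons themselves, at any repulsion. For $N\ge2$ and $a>0$ they never become stationary, and after a strong pulse they alternate between the shapes of the density and of the momentum distribution. The time-averaged occupation left in each fixed level decays only as $\mathcal C/[\pi(2a)^{5/2}]$, where $\mathcal C$ is Tan's contact.
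\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in tight waveguides allow strongly correlated dynamics to be followed in real time. When the repulsion is very strong, one-dimensional (1D) bosons form the Tonks-Girardeau (TG) gas \cite{Gir,Par,Kin}, whose wave function is obtained from that of free fermions by the Bose-Fermi mapping. Long-lived excited states of 1D gases have been prepared by changing the interaction \cite{Hal,Kao}, and it is natural to ask which states can be reached with an external force.

In a harmonic trap a uniform force displaces the wave function rigidly, whatever the interaction. This is the harmonic potential theorem \cite{Kohn,Dob}, and the periodically driven TG gas was solved in Ref.~\cite{Hao}. The density and the momentum distribution are then simply translated. The occupations of the trap levels change in a less obvious way.

Li and Hao \cite{LH} computed these occupations numerically for up to four TG atoms driven by a Gaussian pulse. They found that the occupations become stationary after the pulse and that a high-frequency pulse returns the gas to its ground state. A nearly resonant pulse empties the low levels and produces one peak per atom, and they fitted the peaks by Gaussians. Their calculation leaves open whether the $N$-peak rule holds for all $N$, which pulses obey it, and what replaces it otherwise. They also name the restriction to infinite repulsion as a limitation of their method.

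Several related results are known. The level distribution of a single displaced number state oscillates \cite{deO}. The spatial density of $N$ trapped fermions has exactly $N$ maxima \cite{Gle}. The levels of a displaced Fermi sea, as we recall below, are distributed according to the Charlier ensemble, whose asymptotics and moments have been studied \cite{Joh,Led,Coh}. To our knowledge the number of maxima of that distribution has not been determined. The difficulty, which is absent for the spatial density, is that the levels are discrete and can miss an oscillation.

In the present paper we solve this counting problem. If $a$ is the absorbed energy per atom in units of the level spacing, the peak number is $N$ exactly when $a>N$, and it is $a+O(1+(aN)^{1/3})$ otherwise. We then show that the level occupations of the bosons differ qualitatively from the mapped occupations of Ref.~\cite{LH}, and we obtain their behavior at every repulsion.

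Section II describes the model and the two kinds of occupation. Section III gives the exact formulas on which the counting rests. The results are presented in Sec.~IV and summarized in Sec.~V. The longer derivations are in two appendices.

\section{Model and method}

We set $\hbar$, the atomic mass and the trap frequency equal to one. The Hamiltonian is
\begin{equation*}
H=\sum_{i=1}^N\Big[-\frac12\partial_i^2+\frac12x_i^2-S(t)x_i\Big]+g\sum_{i<l}\delta(x_i-x_l),
\end{equation*}
with $0\le g\le\infty$ and any real integrable pulse $S(t)$. At $t=0$ the gas is in its unique bosonic ground state $\Psi_0\ge0$. The energy $E_0$ of this state is at most the TG value $N^2/2$.

Let $b=(x+\partial_x)/\sqrt2$, let $|j\rangle$ be the oscillator levels with wave functions $\varphi_j$, and let $D(\alpha)=\exp(\alpha b^\dagger-\alpha^*b)$. A common displacement of all atoms commutes with the interaction. Therefore, up to a phase \cite{Kohn,Dob},
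\begin{equation}
\begin{aligned}
\Psi(t)&=D(\alpha)^{\otimes N}\Psi_0,\\
\alpha(t)&=\frac{{\rm i}}{\sqrt2}\int_0^te^{-{\rm i}(t-t')}S(t')\,{\rm d}t' .
\end{aligned}
\label{hpt}
\end{equation}
We write
\begin{equation*}
\alpha=\sqrt a\,e^{{\rm i}\phi}=(q+{\rm i}k)/\sqrt2 .
\end{equation*}
Here $q$ and $k$ are the mean position and momentum of an atom, and $a$ is the absorbed energy per atom. After the pulse $a$ is constant and $\dot\phi=-1$. The center of mass is in a coherent state with $Na$ quanta on average, so the gas is found in its ground state with probability $e^{-Na}$. From now on $a>0$.

Two occupation distributions must be distinguished. The one computed in Ref.~\cite{LH} is that of the mapped fermions,
\begin{equation*}
p_j=\langle j|D(\alpha)\Pi D^\dagger(\alpha)|j\rangle,\qquad \Pi=\sum_{n<N}|n\rangle\langle n| .
\end{equation*}
It depends only on $N$ and $a$. The mean number of bosons in the orbital $\varphi_j$ is instead
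\begin{equation*}
n_j=\langle j|D(\alpha)\gamma D^\dagger(\alpha)|j\rangle ,
\end{equation*}
where $\gamma$ is the one-body density matrix of $\Psi_0$, with trace $N$.

The distribution $p_j$ also has a meaning at finite $g$. The state (\ref{hpt}) is a superposition of center-of-mass excitations of $\Psi_0$, with coefficients that do not depend on $g$. If these eigenstates are labeled by their continuation to $g=\infty$, the same $p_j$ is obtained at every $g$.

\section{The occupation distribution}

Put $D=D(\sqrt a)$, $d_{jn}=\langle j|D|n\rangle$ and $w_j=e^{-a}a^j/j!$. We have $d_{j0}=\sqrt{w_j}$, $b^\dagger D=D(b^\dagger+\sqrt a)$ and $bD=D(b+\sqrt a)$. These relations give the familiar expression
\begin{equation}
d_{jn}=\Big(\frac{w_j}{n!\,a^n}\Big)^{1/2}C_n(j),
\label{djn}
\end{equation}
where $C_0=1$ and
\begin{align}
C_{n+1}(y)&=yC_n(y-1)-aC_n(y),\label{r1}\\
C_n(y+1)&=C_n(y)+nC_{n-1}(y).\label{r2}
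\end{align}
The $C_n$ are the monic Charlier polynomials, orthogonal with respect to $w_j$. Thus $p_j=\sum_{n<N}d_{jn}^2$ is the one-point function of the Charlier ensemble \cite{Joh,Led,Coh}.

Since $[b,\Pi]=-\sqrt N|N-1\rangle\langle N|$, we have
\begin{equation*}
[b,D\Pi D^\dagger]=-\sqrt N\,D|N-1\rangle\langle N|D^\dagger .
\end{equation*}
The matrix element between $\langle j-1|$ and $|j\rangle$ reads $\sqrt j\,(p_j-p_{j-1})=-\sqrt N\,d_{j-1,N-1}d_{jN}$. With the polynomial $G(y)=yC_{N-1}(y-1)$ this becomes
\begin{equation}
p_j-p_{j-1}=-\frac{w_j\,C_N(j)\,G(j)}{j\,(N-1)!\,a^N},\qquad j\ge1 .
\label{step}
\end{equation}
Equation (\ref{step}) is the discrete counterpart of the product formula for the slope of the fermion density \cite{Gle}. From Eqs.~(\ref{r1}) and (\ref{r2}) we also obtain
\begin{align}
G(y)-C_N(y)&=aC_{N-1}(y),\label{i1}\\
aC_N(y+1)&=NG(y)+(a-N)C_N(y).\label{i2}
\end{align}

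Let $\xi_1<\dots<\xi_N$ be the zeros of $C_N$, and let $0=\zeta_0<\dots<\zeta_{N-1}$ be those of $G$. The zeros of $C_N$ and $C_{N-1}$ are positive and simple, and they interlace \cite{Sze}. Hence $\zeta_l-1>\xi_l$ for $l\ge1$. By Eq.~(\ref{i1}) the values $G(\xi_l)$ alternate in sign, so $G$ has a zero between any two consecutive $\xi_l$. Therefore
\begin{equation}
\xi_l+1<\zeta_l<\xi_{l+1},\qquad 1\le l\le N-1 .
\label{inter}
\end{equation}
It follows from Eq.~(\ref{step}) that $p_j>p_{j-1}$ exactly when $j$ lies in one of the $N$ open windows
\begin{equation*}
I_l=(\zeta_{l-1},\xi_l),\qquad l=1,\dots,N .
\end{equation*}
We call such an integer a rise. Comparing the coefficients of $y^{N-1}$ in Eq.~(\ref{i1}) gives the total length of the windows,
\begin{equation}
\sum_{l=1}^N|I_l|=a .
\label{sum}
\end{equation}

\section{Analytical results}

A peak is a level, or a run of equally occupied consecutive levels, that is more occupied than the neighboring level on each side. A maximum at the boundary $j=0$ involves no inversion and is not counted. We denote the number of peaks of $p_j$ by $P(N,a)$.

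{\it Result 1. For every $N\ge1$ and every pulse, $P(N,a)\le N$, and}
\begin{equation}
P(N,a)=N\quad\Longleftrightarrow\quad a>N .
\label{res1}
\end{equation}
{\it For $a>N$ the maxima lie at $j=\lfloor\xi_l\rfloor$ and the minima between them at $j=\lfloor\zeta_l\rfloor$.}

To prove this, note that $p_j<p_{j-1}$ when $j$ lies in $(\xi_l,\zeta_l)$ or in $(\xi_N,\infty)$. By Eq.~(\ref{inter}) each of these intervals contains an integer. Thus $P$ is the number of windows that contain an integer. At the left end of a window, Eq.~(\ref{i2}) gives
\begin{equation*}
aC_N(\zeta_{l-1}+1)=(a-N)\,C_N(\zeta_{l-1}).
\end{equation*}
By Eq.~(\ref{inter}), the only zero of $C_N$ that can lie in $[\zeta_{l-1},\zeta_{l-1}+1]$ is $\xi_l$. Consequently
\begin{equation}
{\rm sign}\,(|I_l|-1)={\rm sign}\,(a-N)\quad\text{for all }l .
\label{len}
\end{equation}
All $N$ windows pass through unit length at the same pulse energy. For $a>N$ each of them contains an integer, and the signs in Eq.~(\ref{step}) give the stated positions. For $a\le N$ the window $I_1\subseteq(0,1)$ contains none. This proves Result 1. It also shows that $p_1>p_0$ if and only if $a>N$.

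Below the threshold each window contains at most one integer, so $P$ equals the number of rises. Equation (\ref{sum}) suggests that this number is close to $a$, but the windows could in principle avoid the integers, or favor them, systematically. In Appendix A we prove that they do neither.

{\it Result 2. There is an absolute constant $A$ such that, for all $N\ge1$ and $0<a\le N$,}
\begin{equation}
|P(N,a)-a|\le A\,[1+(aN)^{1/3}] .
\label{res2}
\end{equation}
{\it In particular $P=\min(a,N)+O(N^{2/3})$, uniformly over all pulses.}

To leading order, a large gas thus gains one peak for each quantum absorbed per atom, until the number saturates at $N$.

The first inversion occurs much earlier. In terms of Laguerre polynomials, $C_n(j)=n!\,L_n^{(j-n)}(a)$ for $j\ge n$ and $C_n(j)=(-a)^{n-j}j!\,L_j^{(n-j)}(a)$ for $j<n$. So $p_{j-1}-p_j$ has the sign of $L_n^{(m)}(a)L_{n-1}^{(m)}(a)$, with $n=\min(j,N)$ and $m=|j-N|$. The smallest zero of $L_n^{(m)}$ decreases with $n$ and increases with $m$ \cite{Sze}. Hence $p_j$ is strictly decreasing as long as $a$ is below the smallest zero of $L_N$, which is about $1.446/N$ for large $N$. Just above that zero, $p_N>p_{N-1}$.

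For a large gas, complete excitation occurs later than the $N$ peaks. Let $p_e=N^{-1}\sum_{j\ge N}p_j$. Then $Np_e$ is the structure function of the Fermi sea at wave number $\sqrt{2a}$, and an identity of Br\'ezin and Hikami \cite{BH,For} states that
\begin{equation*}
Np_e=\int_0^ae^{-y}\sum_{n<N}L_n(y)^2\,{\rm d}y .
\end{equation*}
By the Marchenko-Pastur law, the large-$N$ limit of $p_e$ reaches one at $a=4N$. At $a=N$ it is only $1/3+\sqrt3/(2\pi)\approx0.61$.

We now apply these formulas to the pulse $S(t)=S_Ae^{-(t-t_0)^2/\Delta}\cos\omega(t-t_0)$ of Ref.~\cite{LH}. For $t_0^2\gg\Delta$ the integral in Eq.~(\ref{hpt}) can be extended to the whole line, and
\begin{equation*}
a=\frac{\pi\Delta S_A^2}{2}\,e^{-\Delta(1+\omega^2)/2}\cosh^2\frac{\Delta\omega}{2}.
\end{equation*}
Take $S_A=3$ and $\Delta=5$, as in that work. At $\omega=3$ we have $a\approx8\times10^{-4}$, which explains the return to the ground state. At resonance $a\approx17.9$, so this pulse produces $N$ peaks for $N\le17$ and fewer than $N$ peaks for every $N\ge18$. For $N=2$ the zeros are $\xi_{1,2}=a+\frac12\mp(a+\frac14)^{1/2}$. The peaks are therefore at $j=14$ and $22$, to be compared with the approximate values $14$ and $24$ quoted in Ref.~\cite{LH}. At $\omega=0$ we find $a\approx5.8$. For $N=4$ this implies $p_1>p_0$, which differs from the ordering described there.

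We turn to the occupations of the bosons. For $g=0$ they are Poissonian and stationary, $n_j=Nw_j$. Any repulsion changes this. The change is governed by the contact density $c(x)=g^2\rho_2(x,x)$, where $\rho_2$ is the pair density of $\Psi_0$ normalized to $N(N-1)$, and by Tan's contact $\mathcal C=\int c\,{\rm d}x$. Appendix B gives a definition that includes $g=\infty$ and proves the following statements.

{\it Result 3. Let $N\ge2$ and $0<g\le\infty$.}

{\it (i) A strong pulse moves the atoms out of the lowest $N$ levels, uniformly in $g$ and in time. For $a>N-1$,}
\begin{equation}
\frac1N\sum_{j<N}n_j\le\frac{N+1}{2(\sqrt a-\sqrt{N-1})^2}.
\label{low}
\end{equation}

{\it (ii) After the pulse the distribution $n_j$ repeats itself every half trap period. It is not stationary for any $a>0$.}

{\it (iii) Let $\rho_\phi(u)$ be the distribution of $x\cos\phi-{\rm i}\sin\phi\,\partial_x$ in the state $\gamma$. Uniformly in $\phi$, and with $n_j=0$ for $j<0$,}
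\begin{equation}
\lim_{a\to\infty}\int\Big|\sqrt{2a}\,n_{\lfloor a+\sqrt{2a}\,u\rfloor}-\rho_\phi(u)\Big|\,{\rm d}u=0 .
\label{scal}
\end{equation}
{\it If $g$ and $a$ exceed thresholds that depend only on $N$, then $n_j$ has at least $N$ peaks whenever the cloud is at a turning point.}

{\it (iv) For fixed $j$ and $q$,}
\begin{equation}
\lim_{|k|\to\infty}k^4n_j=\int c(x)\,\varphi_j(x+q)^2\,{\rm d}x .
\label{burst}
\end{equation}
{\it The average $\bar n_j$ over a period satisfies, for every fixed $j$,}
\begin{equation}
\lim_{a\to\infty}(2a)^{5/2}\,\bar n_j=\mathcal C/\pi>0 .
\label{floor}
\end{equation}

According to Eq.~(\ref{scal}), the bosonic level distribution has the shape of the density at the turning points. It has the shape of the momentum distribution when the cloud crosses the trap center. The stationary occupations of Ref.~\cite{LH} are thus a property of the mapped fermions.

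Equation (\ref{scal}) also holds for $p_j$, with the limit $\rho_F(u)=\sum_{n<N}\varphi_n(u)^2$ at every $\phi$. This is the exact strong-pulse line shape. For $N\ge2$ its tail is proportional to $u^{2N-2}e^{-u^2}$, so it is not a sum of $N$ Gaussian peaks.

Finally, Eq.~(\ref{djn}) gives $p_j=O(a^{j+N-1}e^{-a})$ at fixed $j$, whereas $\bar n_j$ decays only as $a^{-5/2}$. Colliding pairs supply atoms whose momentum cancels that of the cloud, and these atoms fill the low levels at each passage through the center. The short-distance singularity responsible for this also produces the $k^{-4}$ momentum tail \cite{MVT,OD} and, in trapped Fermi gases, the occupation of very high levels \cite{Tan}.

\section{Conclusion}

We have determined when a pulse produces $N$ peaks in the occupation distribution of a trapped TG gas. The condition is $a>N$, for every atom number and pulse shape. Below this threshold the peak number equals the absorbed energy per atom up to $O(1+(aN)^{1/3})$. The same laws hold at finite interaction for the occupations defined by continuation in $g$. The occupations of the bosons themselves keep oscillating at any repulsion, and the residual population of their low levels measures Tan's contact.

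The results require a harmonic trap, a uniform force and an initial ground state. We do not claim that the exponent $1/3$ is optimal. The limits in Result 3 are taken at fixed $N$ and $g$, and the thresholds in part (iii) are not explicit.

\appendix

\section{Calculation of the peak number below threshold}

We introduce a discrete Pr\"ufer phase for $C_N$ and estimate the resulting lattice sum by van der Corput's method. That method is used in a similar way for the eigenvalues of a disk \cite{CdV}. A related count is due to Baur \cite{Baur}, who shows that the first $N$ Landau levels of a disk with $a$ flux quanta hold $Na$ states, up to an explicit defect between $0$ and $N$. Here an error much smaller than $N$ is needed.

Let $0<a\le N$. All constants implied by $O$, $\lesssim$ and $\asymp$ in this appendix are absolute. Put
\begin{equation*}
\mu=\sqrt{N/a},\quad M=2\sqrt{aN},\quad y_\pm=N+a\pm M,
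\end{equation*}
and $c_j=C_N(j)$. By Eq.~(\ref{r2}), $NG(j)=j(c_j-c_{j-1})$. Thus $j\ge1$ is a rise if and only if
\begin{equation}
c_j(c_j-c_{j-1})<0,
\label{rise}
\end{equation}
and Eq.~(\ref{i2}) becomes
\begin{equation}
ac_{j+1}=(j+a-N)c_j-jc_{j-1}.
\label{rec}
\end{equation}

{\it Location of the rises.} The $\xi_l$ are the eigenvalues of the $N\times N$ Jacobi matrix $\Pi(b^\dagger+\sqrt a)(b+\sqrt a)\Pi$. Its norm is at most $(\sqrt{N-1}+\sqrt a)^2<y_+$, so there is no rise with $j\ge y_+$.

Next let $1\le j\le y_-=a(\mu-1)^2$, which requires $\mu>1$, and put $v_j=-c_j/c_{j-1}$. Equation (\ref{rec}) gives $v_1=\mu^2-1\ge\mu-1$. If $v_j\ge\mu-1$, then
\begin{equation*}
v_{j+1}=\mu^2-1-\frac ja\Big(1+\frac1{v_j}\Big)\ge\mu-1 .
\end{equation*}
By induction $c_jc_{j-1}<0$ in this range, and Eq.~(\ref{rise}) fails.

All rises therefore lie in $(y_-,y_+)$, an interval of length $2M$. Since $a\le M/2$, Eq.~(\ref{res2}) is immediate for bounded $M$. We may assume that $M$ is large.

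{\it The main term.} For $y_-<y<y_+$ define $\psi\in(0,\pi)$ by $y=N+a+M\cos\psi$, and set
\begin{equation*}
\tau=1+\mu e^{{\rm i}\psi},\quad \theta=\arg\tau,\quad \chi=\psi-\theta .
\end{equation*}
Then $0<\theta<\psi<\pi$ and
\begin{equation}
|\tau|^2=y/a,\qquad \tau+\tau^*=(y+a-N)/a .
\label{tau}
\end{equation}
Differentiation with respect to $y$ gives
\begin{equation}
\begin{aligned}
\psi'&=-\frac1{M\sin\psi}=-\frac1{\sqrt{(y-y_-)(y_+-y)}},\\
\theta'&=\frac{y+N-a}{2y}\,\psi' .
\end{aligned}
\label{der}
\end{equation}

By symmetry $\int\psi\,{\rm d}y=\pi M$. To integrate $\theta$, consider the disk of radius $\sqrt N$ centered at $\sqrt a$ in the complex plane. The circle of radius $\sqrt y$ about the origin lies inside this disk if $y<y_-$. If $y_-<y<y_+$, it meets the disk in an arc of half-angle $\theta$ that ends at $\sqrt a\,\tau$. The area of the disk is thus $\pi N=\pi y_-+\int\theta\,{\rm d}y$, and $\int\chi\,{\rm d}y=\pi(M-N+y_-)=\pi a$. Since $\psi$ and $\theta$ are bounded and monotone,
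\begin{equation}
\sum_{y_-<j<y_+}\frac{\chi(j)}\pi=a+O(1).
\label{main}
\end{equation}

{\it Division into blocks.} Let $\eta$ run through the values $1,\frac12,\frac14,\dots$ with $\eta\ge M^{-1/3}$, and put $\ell=\eta M$. The points whose distance from the nearer of $y_\pm$ lies between $\ell/2$ and $\ell$ form two intervals, which we call blocks. The blocks cover all but $O(M^{2/3})$ of the integers in $(y_-,y_+)$.

On a block extended by one unit at each end, the four functions $y$, $y+N-a$, $y-y_-$ and $y_+-y$ are at least $\ell/2-1$. They vary there by bounded factors, and their logarithmic derivatives are $O(1/\ell)$. By Eq.~(\ref{der}) there is a number $\lambda$, depending on the block, such that
\begin{equation}
\begin{gathered}
|\theta'|\asymp\lambda,\quad |\psi'|\le2|\theta'|,\quad \sin\psi\asymp\sqrt\eta,\\
|\theta''|\lesssim|\theta'|/\ell,\quad |\psi''|\lesssim|\psi'|/\ell .
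\end{gathered}
\label{est}
\end{equation}
Moreover
\begin{equation}
(M\sqrt\eta)^{-1}\lesssim\lambda\lesssim1/\ell,\qquad \sin\theta\gtrsim\sqrt\eta .
\label{lam}
\end{equation}
The upper bound on $\lambda$ holds because $\theta$ changes by less than $\pi$. The last bound follows from $\sin\theta=\mu\sin\psi/|\tau|$ and $|\tau|\le2\mu$.

{\it The phase.} Write $\tau_j=\tau(j)$, and likewise for the angles. Define
\begin{equation*}
Z_j=c_j-\tau_j^*c_{j-1}=|Z_j|e^{{\rm i}\Theta_j},\qquad\beta_j=\Theta_j+\theta_j .
\end{equation*}
By Eq.~(\ref{inter}), $c_j$ and $c_{j-1}$ cannot both vanish, so $Z_j\ne0$. We have
\begin{equation*}
c_j=\frac{{\rm Im}(\tau_jZ_j)}{{\rm Im}\,\tau_j},\quad
c_j-c_{j-1}=\frac{{\rm Im}[(\tau_j-1)Z_j]}{{\rm Im}\,\tau_j}.
\end{equation*}
Condition (\ref{rise}) thus reads $\sin(\Theta_j+\theta_j)\sin(\Theta_j+\psi_j)<0$. Since $0<\chi<\pi$, the indicator of a rise at $j$ equals the number of multiples of $\pi$ in the interval $(\Theta_j+\theta_j,\Theta_j+\psi_j)$.

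Equations (\ref{rec}) and (\ref{tau}) give $c_{j+1}-\tau_j^*c_j=\tau_jZ_j$. This leads to the exact recurrence
\begin{equation*}
\begin{aligned}
Z_{j+1}&=\tau_jZ_j\big[1-\kappa_j(1-e^{-2{\rm i}\beta_j})\big],\\
\kappa_j&=(\tau_{j+1}^*-\tau_j^*)/(2{\rm i}\,{\rm Im}\,\tau_j).
\end{aligned}
\end{equation*}
By Taylor's formula and Eqs.~(\ref{est}) and (\ref{lam}), $\kappa_j=\kappa(j)+O(\ell^{-2})$, where
\begin{equation*}
\kappa(y)=\frac{e^{-{\rm i}\psi}}{2M\sin^2\psi}.
\end{equation*}
This function satisfies $\kappa=O(1/\ell)$, $\kappa'=O(\ell^{-2})$ and ${\rm Im}\,\kappa=\psi'/2$. Taking the argument of the recurrence, with a suitable choice of branches, we find
\begin{equation}
\Theta_{j+1}-\Theta_j=\theta_j-\tfrac12\psi'(j)+{\rm Im}[\kappa(j)e_j]+O(\ell^{-2}),
\label{inc}
\end{equation}
where $e_j=e^{-2{\rm i}\beta_j}$.

The oscillating term nearly cancels on summation. Indeed $\beta_{j+1}-\beta_j=\theta_j+O(1/\ell)$. With $h_j=\kappa(j)/(e^{-2{\rm i}\theta_j}-1)$ we therefore have
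\begin{equation*}
\kappa(j)e_j=h_j(e_{j+1}-e_j)+O(\ell^{-2}\eta^{-1/2}).
\end{equation*}
By Eq.~(\ref{lam}), $h_j=O(\ell^{-1}\eta^{-1/2})$ and $h_{j+1}-h_j=O(\ell^{-2}\eta^{-1})$. Summation by parts shows that every partial sum of $\kappa(j)e_j$ within the block is $O(1/(\ell\eta))$.

The first two terms in Eq.~(\ref{inc}) are the increment of $\int^y\theta-(\theta+\psi)/2$, up to $O(\ell^{-2})$. Hence there is a primitive $F$ of $\theta$ such that the functions
\begin{equation*}
f_\pm=(F\pm\chi/2)/\pi
\end{equation*}
satisfy, throughout the block,
\begin{equation*}
\Big|\frac{\Theta_j+\theta_j}\pi-f_-(j)\Big|<\epsilon,\quad
\Big|\frac{\Theta_j+\psi_j}\pi-f_+(j)\Big|<\epsilon,
\end{equation*}
with a constant $\epsilon=O(1/(\ell\eta))$.

{\it The count.} The indicator of a rise at $j$ now lies between the two numbers
\begin{equation*}
\lfloor f_+(j)\pm\epsilon\rfloor-\lfloor f_-(j)\mp\epsilon\rfloor .
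\end{equation*}
With the sawtooth function $B(y)=y-\lfloor y\rfloor-\frac12$, these numbers equal
\begin{equation}
\chi_j/\pi\pm2\epsilon-B(f_+(j)\pm\epsilon)+B(f_-(j)\mp\epsilon).
\label{saw}
\end{equation}

Let $f$ be any of the functions $f_+\pm\epsilon$ and $f_-\pm\epsilon$. Since $\pi f_\pm''=\theta'\pm\chi''/2$ and $\ell\ge M^{2/3}$ is large, Eq.~(\ref{est}) gives $|f''|\asymp\lambda$. For such a function on an interval of length at most $\ell$, van der Corput's second-derivative test (Theorem 2.2 of Ref.~\cite{GK}) gives
\begin{equation*}
S_m:=\Big|\sum_je^{2\pi{\rm i}mf(j)}\Big|\lesssim\ell\,(m\lambda)^{1/2}+(m\lambda)^{-1/2}
\end{equation*}
for $m\ge1$. The Erd\H os-Tur\'an and Koksma inequalities \cite{KN} give, for any integer $m_0\ge1$,
\begin{equation*}
\Big|\sum_jB(f(j))\Big|\lesssim\frac\ell{m_0}+\sum_{m=1}^{m_0}\frac{S_m}m .
\end{equation*}
For $m_0=\lceil\lambda^{-1/3}\rceil$ the right side is $O(\ell\lambda^{1/3}+\lambda^{-1/2})$.

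We sum Eq.~(\ref{saw}) over the block and use Eq.~(\ref{lam}). The number of rises in the block is
\begin{equation*}
\sum_j\frac{\chi_j}\pi+O\big(\eta^{-1}+(\eta M)^{2/3}+M^{1/2}\eta^{1/4}\big).
\end{equation*}
Summed over the blocks, the three errors form geometric series of sizes $O(M^{1/3})$, $O(M^{2/3})$ and $O(M^{1/2})$. The integers outside the blocks contribute $O(M^{2/3})$ both to the count and to Eq.~(\ref{main}). Therefore $P=a+O(M^{2/3})$, which is Eq.~(\ref{res2}).

\section{Occupations of the bosons}

{\it The ground state.} Write $X=(x_1,Y)$ with $Y=(x_2,\dots,x_N)$. We need two facts. The first is that $e^{|X|}\Psi_0$ and $\nabla\Psi_0$ are square integrable. The second is that
\begin{equation}
\partial_1^2\Psi_0=\sum_{i\ge2}K_i(Y)\,\delta(x_1-x_i)+\Xi(X),
\label{kink}
\end{equation}
with square integrable $K_i$ and $\Xi$. For $g=\infty$ both follow from $\Psi_0\propto e^{-|X|^2/2}\prod_{i<l}|x_i-x_l|$.

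For finite $g$ we use two standard arguments. Following Agmon \cite{Agm}, we test the eigenvalue equation with $\Omega^2\Psi_0$, where $\Omega=\min(e^{|X|},m)$. Dropping nonnegative terms and using $|\nabla\Omega|\le\Omega$ gives
\begin{equation*}
\int(|X|^2-2E_0-1)\,\Omega^2\Psi_0^2\,{\rm d}X\le0 .
\end{equation*}
The factor in parentheses exceeds one outside a fixed ball, so $\|\Omega\Psi_0\|$ stays bounded as $m\to\infty$. Together with the finiteness of the kinetic energy, this is the first fact.

Next we remove the cusps by an exponential factor, as is done for Coulomb wave functions \cite{HO}. Put $U=\frac g2\sum_{i<l}(1-e^{-|x_i-x_l|})$ and $\Phi=e^{-U}\Psi_0$. Both $U$ and $\nabla U$ are bounded, and $\nabla^2U$ equals $2g\sum_{i<l}\delta(x_i-x_l)$ plus a bounded function. The delta functions therefore cancel in
\begin{equation*}
e^U\nabla^2\Phi=\nabla^2\Psi_0-2\nabla U\!\cdot\!\nabla\Psi_0+(|\nabla U|^2-\nabla^2U)\Psi_0 .
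\end{equation*}
Thus $\nabla^2\Phi$ is square integrable, and so are all second derivatives of $\Phi$. Differentiating $e^U\Phi$ twice gives Eq.~(\ref{kink}) with $K_i=g\Psi_0|_{x_1=x_i}$, which is square integrable by the trace theorem.

For all $0<g\le\infty$ we define
\begin{equation*}
c(x)=N(N-1)\int K_2(x,x_3,\dots,x_N)^2\prod_{i\ge3}{\rm d}x_i .
\end{equation*}
The contact $\mathcal C$ is positive. For $g=\infty$ this is explicit. For finite $g$, $\mathcal C=0$ would make $\Psi_0$ a nonnegative eigenfunction of the free oscillator that vanishes at $x_1=x_2$, and no such eigenfunction exists.

{\it Part (i).} We have $\Pi b^\dagger=\Pi b^\dagger\Pi$, and this operator has norm $\sqrt{N-1}$. Hence every orbital $f$ satisfies
\begin{equation*}
\|(b^\dagger-\alpha^*)f\|\ge(\sqrt a-\sqrt{N-1})\,\|\Pi f\| .
\end{equation*}
We square this and sum over the natural orbitals of $D(\alpha)\gamma D^\dagger(\alpha)$ with their weights. The left side becomes ${\rm Tr}(\gamma bb^\dagger)\le E_0+N/2\le N(N+1)/2$, and Eq.~(\ref{low}) follows.

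{\it Part (ii).} Since $\gamma$ commutes with parity, $n_j$ is unchanged by $\phi\to\phi+\pi$. For the second claim we use the principle of state tomography by displaced level populations \cite{Lei}. Let $W(z)={\rm Tr}[\gamma D(z)]$ with $z=\sigma e^{{\rm i}\vartheta}$. Displacing $\gamma$ multiplies $W$ by $\exp[2{\rm i}\sigma\sqrt a\sin(\vartheta-\phi)]$. The average of $D(z)$ over $\vartheta$ is diagonal in the level basis. Therefore
\begin{equation*}
\sum_jn_j\langle j|D(\sigma)|j\rangle=\sum_mJ_m(2\sigma\sqrt a)\,W_m(\sigma)\,e^{-{\rm i}m\phi},
\end{equation*}
where $J_m$ is the Bessel function and $W_m$ is the angular average of $e^{{\rm i}m\vartheta}W$.

Suppose that all $n_j$ are independent of $\phi$. The zeros of $J_m$ are isolated and $W$ is continuous, so $W_m=0$ for $m\neq0$. Then $W$ is rotation invariant, and the momentum distribution of $\Psi_0$ coincides with its density. The density has a finite fourth moment, so $\partial_1^2\Psi_0$ would be square integrable. This contradicts Eq.~(\ref{kink}) and $\mathcal C>0$.

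{\it Part (iii).} The limit is the analog of homodyne detection with a strong local oscillator \cite{Bra}. Put $R=\sqrt{2a}$ and define an isometry of $L^2(\mathbb R)$ by
\begin{equation*}
(T_af)(u)=\sqrt R\,\langle j|D|f\rangle,\qquad j=\lfloor a+Ru\rfloor,
\end{equation*}
with the value zero if $j<0$. Let $a\to\infty$ at fixed $u$. Stirling's formula gives $Rw_j\to e^{-u^2}/\sqrt\pi$. Equations (\ref{r1}) and (\ref{r2}) imply $C_{n+1}=(y-n-a)C_n-anC_{n-1}$, and by induction $a^{-n/2}C_n(j)\to2^{-n/2}H_n(u)$, where $H_n$ is the Hermite polynomial. Thus $T_a\varphi_n\to\varphi_n$ pointwise. The norms are equal, so the convergence also holds in $L^2$. It follows that $T_a\to1$ strongly, and uniformly on compact sets.

Write $\gamma=\sum_s\nu_s|f_s\rangle\langle f_s|$ and $f_s^\phi=e^{-{\rm i}\phi b^\dagger b}f_s$. The two functions compared in Eq.~(\ref{scal}) are $\sum_s\nu_s|T_af_s^\phi|^2$ and $\sum_s\nu_s|f_s^\phi|^2$. Their $L^1$ distance is at most $2\sum_s\nu_s\|(T_a-1)f_s^\phi\|$, which tends to zero uniformly in $\phi$. The same proof applies to $p_j$, with $\Pi$ in place of $\gamma$.

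At $g=\infty$ and $\phi=0$ or $\pi$ the limit is $\rho_F$, which has $N$ strict maxima \cite{Gle}. Choose $2N+1$ disjoint intervals of equal length, ordered from left to right, on which the integrals of $\rho_F$ are alternately low and high, starting with a low one. Any step function close enough to $\rho_F$ in $L^1$ shares this alternation and so has at least $N$ peaks. Changing $g$ from $\infty$ to a finite value changes the rescaled distribution by at most $2N\|\Psi_0^g-\Psi_0^\infty\|$ in $L^1$, independently of $a$.

It remains to see that this norm tends to zero as $g\to\infty$. The bound $E_0\le N^2/2$ makes the family $\Psi_0^g$ precompact in $L^2$. Every limit point is symmetric and nonnegative, vanishes at coincident positions, and has energy at most $N^2/2$. It is therefore the TG ground state.

{\it Part (iv).} With $f(x)=\varphi_j(x+q)$ we have
\begin{equation*}
n_j=N\int{\rm d}Y\,\Big|\int e^{{\rm i}kx}f(x)\Psi_0(x,Y)\,{\rm d}x\Big|^2 .
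\end{equation*}
Two integrations by parts and Eq.~(\ref{kink}) give $k^4n_j=N\|A_1+A_2\|^2$, where the norm is that of $L^2({\rm d}Y)$ and
\begin{align*}
A_1&=\sum_{i\ge2}K_i(Y)f(x_i)e^{{\rm i}kx_i},\\
A_2&=\int e^{{\rm i}kx}\big(f''\Psi_0+2f'\partial_1\Psi_0+f\,\Xi\big)\,{\rm d}x .
\end{align*}
We apply the Cauchy-Schwarz inequality in the form
\begin{equation}
\Big(\int|fh|\,{\rm d}x\Big)^2\le\|f\|_1\int|f||h|^2\,{\rm d}x
\label{cs}
\end{equation}
to each term of $A_2$. It bounds $|A_2|^2$ by a function of $(q,Y)$ that is integrable and independent of $k$. The same kind of bound holds for $A_1$, because $|A_1|^2\le(N-1)\sum_iK_i^2f(x_i)^2$. Thus $k^4n_j\le Q(q)$ for all $k$, with an integrable function $Q$.

Let $|k|\to\infty$ at fixed $q$. The Riemann-Lebesgue lemma and dominated convergence give $\|A_2\|\to0$. The cross terms in $\|A_1\|^2$ contain $e^{{\rm i}k(x_i-x_l)}$ and vanish by the same lemma. The $N-1$ diagonal terms give Eq.~(\ref{burst}).

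Finally, the time average is
\begin{equation*}
\bar n_j=\frac1{2\pi}\sum_\pm\int_{-R}^R\frac{n_j\big(q,\pm\sqrt{R^2-q^2}\big)}{\sqrt{R^2-q^2}}\,{\rm d}q .
\end{equation*}
By Eq.~(\ref{cs}), $n_j\le\|\varphi_j\|_1\int|\varphi_j(x+q)|\rho_0(x)\,{\rm d}x$, where $\rho_0$ is the ground-state density. This decays faster than any power of $|q|$, so the part $|q|>R/2$ contributes $o(R^{-5})$. For $|q|\le R/2$, the integrand multiplied by $R^5$ is at most $(2/\sqrt3)^5Q(q)$, and it converges to the right side of Eq.~(\ref{burst}). Dominated convergence gives
\begin{equation*}
R^5\bar n_j\to\frac1\pi\int{\rm d}q\int{\rm d}x\,c(x)\varphi_j(x+q)^2=\frac{\mathcal C}\pi ,
\end{equation*}
which is Eq.~(\ref{floor}).

\end{document}
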